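\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pireg}{\pi_1^{\rm reg}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bN}{{\bf N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tU}{\widetilde{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\calclayout

\title[Fundamental groups and coregularity: a short proof]{Fundamental Groups, Coregularity,\\ and the bottom of the spectrum}
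\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof that the group $\pireg(X,D)$ of a projective klt pair of absolute coregularity $c$ is virtually abelian of rank at most $2c$. The proof is the same for every $c$ and every dimension.

We reduce to Calabi-Yau varieties by following the orders of meridians in one fixed group through the Minimal Model Program. We then treat Calabi-Yau varieties by an integration by parts and Kato's inequality, without the theory of RCD spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the bound that the \textit{coregularity} of a klt pair imposes on the \textit{fundamental group} of its smooth locus.

A compact K\"ahler manifold with trivial canonical class has virtually abelian fundamental group, by Yau's theorem and the Cheeger-Gromoll splitting theorem. The smooth locus of a singular Calabi-Yau variety still carries a Ricci-flat metric~\cite{EGZ09}. But this metric is incomplete, and the classical argument does not apply to it. On the Fano side, the orbifold fundamental group $\pireg(X,D)$ of the smooth locus of a klt log Fano pair is finite by~\cite{Bra21}.

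\subsection{The coregularity bound}
The coregularity, which goes back to~\cite{Sho00,Mor24}, is the dimension of a minimal log canonical center on a dlt model of a Calabi-Yau structure. Braun and Figueroa conjectured the following statement in~\cite[Conjecture~1]{BF24}.

\begin{introthm}\label{thm-main}
If a projective klt pair $(X,D)$ has absolute coregularity $c$, then $\pireg(X,D)$ contains a normal subgroup of finite index isomorphic to $\Z^r$, with $r\leq 2c$.
\end{introthm}

The main results of~\cite{BF24}, Theorems~1--3 there, are a reduction of this statement to klt Calabi-Yau pairs of dimension $c$, and the cases $c\leq 3$. The case $c=3$ used a passage to terminalizations which the authors later abandoned. In~\cite{BF26}, they obtain Theorem~\ref{thm-main} for all $c$ from their reduction and a theorem of Fu, Guo, Song and Wang~\cite{FGSW26}. So the statement is known, and our contribution is the proof, which uses no result of these three papers. We do not discuss the effective bounds of~\cite{BF24}.

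The first half of the proof is the reduction, which we state unconditionally:

\begin{introthm}\label{thm-reduction}
Let $(X,D)$ be as in Theorem~\ref{thm-main}. There are a finite normal subgroup $N\leqslant\pireg(X,D)$ and a projective klt pair $(T,R)$ with standard coefficients, $K_T+R\sim_\Q0$ and $\dim T\leq c$, such that $\pireg(X,D)/N$ is a quotient of $\pireg(T,R)$.
\end{introthm}

The strategy, an induction along Mori fiber spaces, is that of~\cite{BF24}. The difference is that we fix the group and let it determine the boundary on each birational model, through the orders $m_E$ of the meridians, as is done on a resolution in~\cite{TX17,Bra21}. If $a_E$ is the log discrepancy, the induction then rests on the fact that $m_Ea_E$ does not increase when we pass to the base of a fibration. We need not lift dlt modifications from the base, extract prescribed divisors, perturb generalized pairs, or compare dual complexes.

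\subsection{Calabi-Yau pairs and the bottom of the spectrum}
The second half is the Calabi-Yau case:

\begin{introthm}\label{thm-cy}
Let $(T,R)$ be a projective klt pair with standard coefficients and $K_T+R\sim_\Q0$. Then $\pireg(T,R)$ is virtually abelian of rank at most $2\dim T$.
\end{introthm}

Up to an index one cover, this is due to~\cite[Theorem~1.3]{FGSW26}. That proof starts from the theorem of Guo, Song and Sturm~\cite{GSS26} that the metric completion of the smooth locus is an RCD space homeomorphic to the variety. It establishes the RCD property for the completed universal cover by orbifold approximations, and then applies a non-smooth splitting theorem.

We never complete the metric space. On the universal cover of the smooth locus we prove the inequality
$$\|\nabla du\|_{L^2}\leq\|\Delta u\|_{L^2}$$
by an integration by parts, and we apply it to functions at the bottom of the spectrum. If the group is infinite, this shows that it is amenable and that the cover carries a parallel one-form. The Tits alternative then finishes the proof. About the Ricci-flat metric, we only use the estimates that come with its construction.

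Several devices in this argument are borrowed. Summation over the sheets of the cover is used in~\cite{FGSW26}, and logarithmic gradient estimates combined with capacity cutoffs are central to~\cite{GSS26}. The approximation by complete K\"ahler metrics is from~\cite{Dem82}, and the link between the spectrum and amenability is from~\cite{Bro81}. The final step, from a finite-dimensional space of functions to a surjection onto $\Z$, is as in~\cite{Kle10}.

\section{Preliminaries}

In this section, we fix notation and state the results from birational geometry that we use. Varieties are normal and defined over $\C$, and divisors have rational coefficients.

\subsection{Generalized pairs and coregularity}
A \textit{generalized Calabi-Yau pair} is a projective generalized log canonical pair $(X,B,\bM)$ with $K_X+B+\bM_X\sim_\Q0$; see~\cite{FS23} for the terminology. We write $a_E$ for its log discrepancy at a prime divisor $E$ over $X$. A \textit{model} of $X$ is a projective variety $X'$ birational to $X$. The \textit{lc centers on $X'$} are $X'$ itself and the centers on $X'$ of the divisors with $a_E=0$.

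Every such pair has a $\Q$-factorial generalized dlt (gdlt) modification $(X',B',\bM)$, whose exceptional divisors have $a_E=0$ \cite[Theorem~2.9]{FS23}. The lc centers on $X'$ are $X'$ and the strata of $\lfloor B'\rfloor$, and $(X',B')$ is log smooth at their generic points. If $0\leq R\leq B'$ and $\lfloor R\rfloor=0$, then $(X',R)$ is klt.

The \textit{coregularity} of $(X,B,\bM)$ is $\dim X-1$ minus the dimension of the dual complex of $\lfloor B'\rfloor$. We only use that it is the dimension of some lc center on $X'$. The \textit{absolute coregularity} of $(X,D)$ is the least coregularity of a generalized Calabi-Yau pair $(X,B,\bM)$ with $B\geq D$.

\begin{definition}
A generalized Calabi-Yau pair $(X,B,\bM)$ has \textit{property $(P_c)$} if on every model of $X$ there is an lc center of dimension at most $c$.
\end{definition}

\begin{lemma}\label{lem-centers}
A generalized Calabi-Yau pair of coregularity $c$ has property $(P_c)$.
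\end{lemma}

\begin{proof}
We may assume that $(X,B,\bM)$ is $\Q$-factorial gdlt and that $\lfloor B\rfloor$ has a stratum $S$ of dimension $c<\dim X$. Let $z_1,\dots,z_r\in\mathcal O_{X,S}$ define the components of $\lfloor B\rfloor$ through $S$. For primitive $w\in\Z_{>0}^r$, the weighted blow-up with weights $w$ gives a divisor $E_w$ with $a_{E_w}=0$.

Let a model $X'$ be the image of the rational map $[f_0:\dots:f_k]$, with $0\neq f_i\in\mathcal O_{X,S}\subset\C(S)[[z]]$. The Newton polyhedra of the $f_i$ have finitely many vertices, and we choose $w$ so that distinct vertices have distinct weights. If $f_i$ and $f_j$ have the same order along $E_w$, their initial terms are then multiples of the same monomial, so $(f_i/f_j)|_{E_w}\in\C(S)$. Hence the center of $E_w$ on $X'$ has dimension at most $c$.
\end{proof}

Let $f\colon Z\to W$ be a contraction, and let $E$ and $P$ be prime divisors over $Z$ and $W$. We say that $E$ \textit{lies over $P$ with multiplicity $e\geq1$} if $\ord_E|_{\C(W)}=e\cdot\ord_P$. Every $E$ either dominates $W$ or lies over some $P$. Over every $P$ lies some $E$, which can be chosen on $Z$ if $P$ is on $W$.

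The following is the canonical bundle formula of~\cite[Theorem~1.4 and Proposition~4.16]{Fil20}. The expression for $a_P$ is the definition of the discriminant b-divisor.

\begin{theorem}\label{thm-cbf}
Let $(Z,B,\bM)$ be a generalized Calabi-Yau pair and $Z\to W$ a contraction. There is a generalized Calabi-Yau pair $(W,B_W,\bN)$ whose log discrepancies are
$$a_P=\min\{a_E/e \mid E\text{ lies over $P$ with multiplicity }e\}.$$
\end{theorem}

\subsection{Orbifold fundamental groups}
Let $D=\sum d_iD_i$ with $0\leq d_i<1$, and let $n_i$ be the largest integer with $1-1/n_i\leq d_i$. The coefficients are \textit{standard} if equality holds for all $i$. The group $\pireg(X,D)$ is the quotient of $\pi_1(X_{\rm reg}\setminus\supp D)$ by the relations $\gamma_i^{n_i}=1$. Here $\gamma_i$ is a \textit{meridian} of $D_i$, that is, a small loop around a general point of $D_i$. This group is finitely generated. We will use~\cite[Theorems~1, 2 and~8]{Bra21}:

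\begin{theorem}\label{thm-braun}
Let $(X,D)$ be a klt pair.
\begin{enumerate}
\item Every point of $X$ has an analytic neighborhood $V$ with $\pireg(V,D|_V)$ finite.
\item If $X$ is projective and $-(K_X+D)$ is ample, then $\pireg(X,D)$ is finite.
\end{enumerate}
\end{theorem}

\section{Meridians under Fibrations}

In this section, we attach a boundary to a quotient of a fundamental group and follow it along a Fano fibration.

\begin{definition}
A \textit{monodromy} on $X$ with group $G$ is a surjection $\rho\colon\pi_1(U)\twoheadrightarrow G$, where $U\subseteq X$ is smooth, dense and Zariski open, such that the meridian of every prime divisor $E$ over $X$ has finite order $m_E$ in $G$. Its \textit{branch divisor} on a model $X'$ is
$$R_{X'}=\sum_{E\subset X'}\Big(1-\frac1{m_E}\Big)E.$$
\end{definition}

Shrinking $U$ preserves surjectivity, so a monodromy on $X$ is also a monodromy on every model $X'$. For $U\subseteq X'_{\rm reg}\setminus\supp R_{X'}$, the inclusion induces a surjection of fundamental groups, whose kernel is normally generated by the meridians of the removed divisors. Hence $G$ is a quotient of $\pireg(X',R_{X'})$.

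\begin{lemma}\label{lem-fibration}
Let $\rho$ be a monodromy on $Z$ with group $G$, and let $f\colon Z\to W$ be a contraction. Assume that $(Z,R_Z)$ is klt and $-(K_Z+R_Z)$ is $f$-ample. Then there are a finite normal subgroup $N\leqslant G$ and a monodromy on $W$ with group $G/N$, such that $m_P\leq e\,m_E$ whenever $E$ lies over $P$ with multiplicity $e$.
\end{lemma}

\begin{proof}
After shrinking $U$, the map $f|_U$ is a topological fiber bundle over a smooth open set $V\subseteq W$ \cite[Corollaire~5.1]{Ver76}. For a general fiber $F$ of $f$, we get an exact sequence
$$\pi_1(F\cap U)\to\pi_1(U)\to\pi_1(V)\to1.$$
So $N:=\rho(\pi_1(F\cap U))$ is normal in $G$, and $\rho$ induces a surjection $\pi_1(V)\twoheadrightarrow G/N$.

By generic smoothness, every prime divisor of $F$ outside $U$ is a component of a generically transversal intersection of $F$ with a prime divisor of $Z$, and the two have the same meridian. Hence $N$ is a quotient of $\pireg(F,R_Z|_F)$, which is finite by Theorem~\ref{thm-braun}(2).

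If $E$ lies over $P$ with multiplicity $e$, then $f$ maps a meridian of $E$ to the $e$-th power of a meridian of $P$. So $m_P$ divides $e\,m_E$. In particular, every $m_P$ is finite.
\end{proof}

\section{Reduction to Calabi-Yau Pairs}

In this section, we prove Theorem~\ref{thm-reduction} and deduce Theorem~\ref{thm-main} from it and Theorem~\ref{thm-cy}. The statement that suits the induction is the following.

\begin{proposition}\label{prop-induction}
Let $(X,B,\bM)$ be a generalized Calabi-Yau pair with property $(P_c)$, and let $\rho$ be a monodromy on $X$ with group $G$ and $R_X\leq B$. Then there are a finite normal subgroup $N\leqslant G$ and a pair $(T,R)$ as in Theorem~\ref{thm-reduction}, such that $G/N$ is a quotient of $\pireg(T,R)$.
\end{proposition}

\begin{proof}
We use induction on $\dim X$, the case of a point being trivial. The condition $R_X\leq B$ says that
\begin{equation}\label{eq-ma}
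m_E\,a_E\leq1\quad\text{for every prime divisor $E$ on $X$.}
\end{equation}
It is preserved when we extract divisors with $a_E=0$. So we may assume that $(X,B,\bM)$ is $\Q$-factorial gdlt, and then $(X,R_X)$ is klt.

\medskip
\noindent\textit{Case 1: $K_X+R_X$ is pseudo-effective.}
The three pseudo-effective divisors $K_X+R_X$, $B-R_X$ and $\bM_X$ have numerically trivial sum, so each is numerically trivial. Thus $B=R_X$ and $\lfloor B\rfloor=0$. The only lc center on $X$ is then $X$, and $(P_c)$ gives $\dim X\leq c$. A numerically trivial klt log canonical divisor is $\Q$-linearly trivial \cite[Corollary~V.4.9]{Nak04}. We take $(T,R)=(X,R_X)$ and $N=1$.

\medskip
\noindent\textit{Case 2: $K_X+R_X$ is not pseudo-effective.}
By~\cite[Corollary~1.3.3]{BCHM10}, some $(K_X+R_X)$-MMP $X\dashrightarrow Z$ ends with a Mori fiber space $Z\to W$. As $K_X+B+\bM_X\sim_\Q0$, the push-forward $(Z,B_Z,\bM)$ is generalized Calabi-Yau with the same log discrepancies. In particular, \eqref{eq-ma} holds on $Z$. Theorem~\ref{thm-cbf} and Lemma~\ref{lem-fibration} give a generalized Calabi-Yau pair on $W$ and a monodromy on $W$ with group $G/N_0$, where $N_0$ is finite. Whenever $E$ lies over $P$, we have
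$$m_P\,a_P\leq (e\,m_E)(a_E/e)=m_E\,a_E .$$
Hence \eqref{eq-ma} holds on $W$, and $a_E=0$ implies $a_P=0$. Given a model $W'$ of $W$, choose a model of $Z$ with a morphism to $W'$. By the last implication, this morphism maps lc centers onto lc centers. So the pair on $W$ has property $(P_c)$. We apply the induction hypothesis to $W$, and let $N$ be the preimage in $G$ of the resulting finite subgroup of $G/N_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reduction}]
Choose a generalized Calabi-Yau pair $(X,B,\bM)$ of coregularity $c$ with $B\geq D$. It has property $(P_c)$ by Lemma~\ref{lem-centers}. A divisor over $X$ has meridians in arbitrarily small neighborhoods of a point of $X$. So by Theorem~\ref{thm-braun}(1), the surjection defining $\pireg(X,D)$ is a monodromy. It satisfies $R_X\leq D\leq B$, and Proposition~\ref{prop-induction} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
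Let $G=\pireg(X,D)$. By Theorems~\ref{thm-reduction} and~\ref{thm-cy}, the group $G/N$ is virtually $\Z^r$ with $r\leq2c$, for some finite normal subgroup $N$. The centralizer of $N$ has finite index in $G$. So it contains elements $g_1,\dots,g_r$ that map to a basis of a finite index subgroup $\Z^r\leqslant G/N$. Their commutators lie in $N$, hence $[g_i^{|N|},g_j]=[g_i,g_j]^{|N|}=1$. Thus the $g_i^{|N|}$ generate a finite index subgroup $\Z^r\leqslant G$, and we take its normal core.
\end{proof}

\begin{remark}
The conditional statement \cite[Theorem~1]{BF24} needs nothing from the next section. If Theorem~\ref{thm-cy} is assumed in dimension $c$, we apply it in the proof above to the product of $(T,R)$ with an abelian variety of dimension $c-\dim T$.
\end{remark}

\section{Fundamental Groups of Calabi-Yau Varieties}

In this section, we prove Theorem~\ref{thm-cy}. It follows by standard covering arguments from the next statement.

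\begin{theorem}\label{thm-betti}
Let $X$ be a projective variety with canonical singularities and $K_X\sim0$. If $\Gamma=\pi_1(X_{\rm reg})$ is infinite, then a finite index subgroup of $\Gamma$ surjects onto $\Z$.
\end{theorem}

\subsection{The Ricci-flat metric}
Let $n=\dim X$ and $U=X_{\rm reg}$. Choose a resolution $Y\to X$ that is an isomorphism over $U$, with an effective exceptional divisor $E$ such that $-E$ is relatively ample and $\supp E=Y\setminus U$ has simple normal crossings. Let $\theta\geq0$ be the pullback to $Y$ of a large multiple of a Fubini-Study form on $X$, so that the class $[\theta]-[E]$ contains a K\"ahler form $\beta$. For a suitable Hermitian metric on $\mathcal O_Y(E)$, the function $\psi=-\log|s_E|^2$ is proper on $U$ and satisfies
$$\psi\geq1,\qquad dd^c\psi=\theta-\beta\quad\text{on }U.$$
The letter $C$ denotes varying positive constants. Locally on $Y$, the function $\psi$ differs from $-\sum k_i\log|z_i|^2$ by a smooth function, with $k_i\geq 1$. So for some $\delta>0$,
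\begin{equation}\label{eq-dpsi}
C^{-1}e^{\delta\psi}\leq1+|d\psi|_\beta^2\leq Ce^{\psi}.
\end{equation}
Since $X$ is canonical and $K_X\sim0$, there is a holomorphic $n$-form $\Omega$ on $Y$ without zeros on $U$. The following is~\cite[Theorem~7.5]{EGZ09}, together with Tsuji's estimate~\cite{Tsu88}.

\begin{theorem}\label{thm-egz}
There is a bounded $\theta$-plurisubharmonic function $\varphi$ on $Y$, smooth on $U$, such that $\omega=\theta+dd^c\varphi$ is a K\"ahler form on $U$ and $\omega^n$ is a constant multiple of $\Omega\wedge\overline\Omega$. In particular, $\omega$ is Ricci-flat and $\omega^n\leq C\beta^n$. Moreover, $e^{-C\psi}\beta\leq\omega\leq e^{C\psi}\beta$ on $U$.
\end{theorem}

The last estimate usually appears inside the proof of smoothness, see~\cite{DP10} or~\cite[Appendix~B]{BBEGZ19}, so we recall it. The form $\omega$ is the limit of K\"ahler forms $\omega_t=\theta+t\beta+dd^c\varphi_t$ on $Y$, with $\omega_t^n=c_t(|\Omega|^2_\beta+t)\beta^n$ and with $c_t,\varphi_t$ uniformly bounded. As ${\rm Ric}\,\omega_t\leq C\beta$, the Aubin-Yau inequality gives $\tr_{\omega_t}dd^c\log\tr_\beta\omega_t\geq-C_0\tr_{\omega_t}\beta$. At the maximum of $\log\tr_\beta\omega_t-(C_0+1)(\varphi_t+\psi)$, this bounds $\tr_{\omega_t}\beta$, and hence $\tr_\beta\omega_t$. The upper bound for $\omega$ follows. It implies the lower bound, because $\omega^n\geq e^{-C\psi}\beta^n$.

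From now on, norms and integrals refer to $\omega$. The next lemma is where we use that $E$ is exceptional.

\begin{lemma}\label{lem-cutoff}
There are functions $\eta_j\in C_c^\infty(U,[0,1])$, equal to $1$ on any given compact set for $j\gg0$, such that for every nonnegative $h\in L^1(U)$,
$$\int_U\log^2(e+h)\,|d\eta_j|^2\longrightarrow0 .$$
\end{lemma}

\begin{proof}
We first show that $d\psi\in L^2(U)$. As $\varphi$ is bounded, the Bedford-Taylor current $\omega^{n-1}$ on $Y$ has no mass on $E$, and $\int\psi\,\beta\wedge\omega^{n-1}<\infty$ by the Chern-Levine-Nirenberg inequality \cite[Chapter~3]{GZ17}. In particular, $\int_U(\theta-\beta)\wedge\omega^{n-1}=E\cdot[\theta]^{n-1}=0$. Let $\psi_t=\min(\psi,t)$. Since $t-\psi_t$ has compact support in $U$, Stokes' theorem gives
\begin{align*}
\int_{\{\psi<t\}}d\psi\wedge d^c\psi\wedge\omega^{n-1}
&=\int_U(t-\psi_t)(\theta-\beta)\wedge\omega^{n-1}\\
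&=\int_U\psi_t\,(\beta-\theta)\wedge\omega^{n-1}\leq\int_U\psi\,\beta\wedge\omega^{n-1},
\end{align*}
and we let $t\to\infty$.

Put $\eta_j=\chi(\psi/j)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|d\eta_j|\leq C|d\psi|/\psi$. By dominated convergence, it suffices to show that $\log(e+h)|d\psi|/\psi$ is in $L^2(U)$. By \eqref{eq-dpsi} and Theorem~\ref{thm-egz}, we have $|d\psi|^4\leq e^{\kappa\psi}$ for some constant $\kappa$. Where $e+h\leq e^{\kappa\psi}$, our function is at most $\kappa|d\psi|$. Elsewhere, its square is at most $\log^2(e+h)\sqrt{e+h}\leq C(e+h)$, which is integrable since $U$ has finite volume.
\end{proof}

\subsection{The Laplacian on the universal cover}
Let $p\colon\tU\to U$ be the universal cover. We pull back functions and forms without changing their names, and $\|\cdot\|$ is the $L^2$-norm on $\tU$. For a function or form $g$ on $\tU$, let $p_*g$ be its sum over the fibers of $p$, so that $\int_Up_*g=\int_{\tU}g$ for functions $g\geq 0$. Let $W^{1,2}$ be the space of real functions $f$ on $\tU$ with $f,df\in L^2$. We use the sign convention $\Delta=d^*d\geq0$. Note that
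$$\omega'=\theta-dd^c\log\psi=(1-1/\psi)\,\theta+\beta/\psi+d\log\psi\wedge d^c\log\psi$$
is a complete K\"ahler metric on $U$, and hence on $\tU$.

\begin{lemma}\label{lem-sobolev}
The space $C_c^\infty(\tU)$ is dense in $W^{1,2}$, and there is a constant $C_1$ such that
\begin{equation}\label{eq-tight}
\int_{\tU}\psi f^2\leq C_1(\|f\|^2+\|df\|^2)\quad\text{for all }f\in W^{1,2}.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in W^{1,2}$, the function $r=(p_*f^2)^{1/2}$ satisfies $|dr|^2\leq p_*|df|^2$. Hence $f\min(1,k/r)\to f$ in $W^{1,2}$ as $k\to\infty$, and we may assume that $r$ is bounded. Then $\eta_jf\to f$ by Lemma~\ref{lem-cutoff} with $h=0$. Over the support of $\eta_j$, the metric $\omega$ is comparable with the complete metric $\omega'$. So $\eta_jf$ is a limit of smooth functions with compact support.

For \eqref{eq-tight}, fix $0<s<\min(1,\delta/n)$. The bounded function $v=e^{-s\psi}-\varphi$ satisfies
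$$\omega+dd^cv=\theta+dd^ce^{-s\psi}\geq s^2e^{-s\psi}(\beta+d\psi\wedge d^c\psi).$$
By \eqref{eq-dpsi} and $\omega^n\leq C\beta^n$, we get $(\omega+dd^cv)^n\geq C^{-1}e^{(\delta-ns)\psi}\omega^n$. The inequality of arithmetic and geometric means then gives $-\Delta v\geq C^{-1}\psi-C$. For $f\in C_c^\infty(\tU)$, we have
$$\int_{\tU}f^2e^v(-\Delta v)=-\int_{\tU}e^v\big(2f\langle df,dv\rangle+f^2|dv|^2\big)\leq\int_{\tU}e^v|df|^2 .$$
As $v$ is bounded, \eqref{eq-tight} follows for such $f$, and then for all $f$ by density.
\end{proof}

By the density statement, $\Delta$ is self-adjoint on $\mathcal D=\{u\in W^{1,2}\mid\Delta u\in L^2\}$, and the bottom $\lambda\geq0$ of its spectrum satisfies
\begin{equation}\label{eq-rayleigh}
\lambda\|f\|^2\leq\|df\|^2\quad\text{for all }f\in W^{1,2}.
\end{equation}

\begin{proposition}\label{prop-bochner}
Every $u\in\mathcal D$ satisfies $\|\nabla du\|\leq\|\Delta u\|$.
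\end{proposition}

\begin{proof}
By density in the graph norm, we may assume that $f=u+\Delta u$ lies in $C_c^\infty(\tU)$. Put $\alpha=\partial u$, and split the Levi-Civita connection by type as $\nabla=\nabla'+\nabla''$. Since $|\nabla du|^2=2|\nabla'\alpha|^2+2|\nabla''\alpha|^2$, it suffices to prove the following two inequalities.

\medskip
\noindent\textit{Step 1: $2\|\nabla''\alpha\|\leq\|\Delta u\|$.}
For a real function $w$ on any K\"ahler manifold, the form $(4|\nabla''\partial w|^2-(\Delta w)^2)\,\omega^n$ is a constant multiple of the exact form $(dd^cw)^2\wedge\omega^{n-2}$ (and is zero if $n=1$). So $2\|\nabla''\partial w\|=\|\Delta w\|$ for $w\in C_c^\infty$. For a complete metric, $C_c^\infty$ is a core of the Laplacian, so this identity holds on its whole domain.

We apply this to the complete metric $\omega+t\omega'$, with Laplacian $\Delta_t$ and norm $\|\cdot\|_t$, and to $u_t=(1+\Delta_t)^{-1}f$. We obtain
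$$\|u_t\|_t^2+2\|du_t\|_t^2+4\|\nabla''\partial u_t\|_t^2=\|f\|_t^2 .$$
By interior elliptic estimates, $u_t$ converges in $C^\infty_{\rm loc}$ along a sequence $t\to0$. The limit lies in $W^{1,2}$ by Fatou's lemma and is mapped to $f$ by $1+\Delta$, so it is $u$. Fatou's lemma also gives
$$\|u\|^2+2\|du\|^2+4\|\nabla''\alpha\|^2\leq\|f\|^2=\|u\|^2+2\|du\|^2+\|\Delta u\|^2 .$$

\medskip
\noindent\textit{Step 2: $\|\nabla'\alpha\|\leq\|\nabla''\alpha\|$.}
On $U$, consider the functions and one-forms
\begin{gather*}
h=p_*|\alpha|^2,\qquad A=p_*|\nabla'\alpha|^2,\qquad B=p_*|\nabla''\alpha|^2,\\
a=p_*\langle\nabla'\alpha,\alpha\rangle,\qquad b=p_*\langle\nabla''\alpha,\alpha\rangle,\qquad\sigma=\re(a-b).
\end{gather*}
All $\Delta^ku$ are in $L^2$, and the elliptic estimates over a small ball in $U$ are the same on each sheet. So these series converge in $C^\infty_{\rm loc}$. We know that $h,B\in L^1(U)$, and the Cauchy-Schwarz inequality gives $|a|^2\leq hA$ and $|b|^2\leq hB$.

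Since $\omega$ is Ricci-flat, we have $\nabla'^*\nabla'\alpha=\nabla''^*\nabla''\alpha$. Moreover, $dh=2\re(a+b)$, where $a$ has type $(1,0)$ and $b$ has type $(0,1)$. These two facts give
$$\dv\sigma=A-B,\qquad\langle dh,\sigma\rangle=|a|^2-|b|^2 .$$
We damp $\sigma$ by the function $g(x)=\log(1+x)/x$, which is smooth on $[0,\infty)$ with $0<g\leq1$, $g'\leq0$ and $g+xg'=1/(1+x)$. Fix $k\geq1$, and put $x=h/k$ and $A_k=A/(1+x)$. Then
\begin{equation}\label{eq-div}
\dv(g(x)\sigma)=g(x)(A-B)+\frac{g'(x)}{k}\big(|a|^2-|b|^2\big)\geq A_k-B .
\end{equation}
Furthermore, $g(x)^2h(1+x)=k(1+1/x)\log^2(1+x)\leq2k\log^2(e+h)$, so that
$$|g(x)\sigma|\leq\sqrt{2k}\,\log(e+h)\big(\sqrt{A_k}+\sqrt B\big).$$
We multiply \eqref{eq-div} by $\eta_j^2$ and integrate by parts. With $I_j=\int_U\eta_j^2A_k$ and $J=\int_UB$, this yields
$$I_j\leq J+2\sqrt{2k}\,\Big(\int_U\log^2(e+h)|d\eta_j|^2\Big)^{1/2}\big(\sqrt{I_j}+\sqrt J\big).$$
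By Lemma~\ref{lem-cutoff}, we get $\limsup I_j\leq J$, so $\int_UA_k\leq\int_UB$. Monotone convergence as $k\to\infty$ gives $\int_UA\leq\int_UB$.
\end{proof}

\subsection{Amenability and parallel forms}
We now apply Proposition~\ref{prop-bochner} at the bottom of the spectrum.

\begin{proof}[Proof of Theorem~\ref{thm-betti}]
For $0<\varepsilon\leq1$, choose $u\neq0$ in the spectral subspace of $\Delta$ for the interval $[\lambda,\lambda+\varepsilon]$. It is smooth by elliptic regularity. It is not constant, because $\Gamma$ is infinite and so $\tU$ has infinite volume. We normalize $\|du\|=1$. On our interval, $t^2\leq(\lambda+\varepsilon)t$ and $(t-\lambda)^2\leq\varepsilon t$. So by Proposition~\ref{prop-bochner}, the Hessian $H=\nabla du$ satisfies
\begin{equation}\label{eq-spectral}
\|H\|^2\leq\|\Delta u\|^2\leq\lambda+\varepsilon,\qquad\text{and}\qquad\|\Delta u-\lambda u\|^2\leq\varepsilon .
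\end{equation}

\medskip
\noindent\textit{Step 1: $\lambda=0$.}
Put $f=|du|$, and choose a measurable real orthonormal frame $e_1,\dots,e_{2n}$ with $\nabla u=fe_1$. Then $|df|\leq|He_1|$ almost everywhere. So $f\in W^{1,2}$, and \eqref{eq-rayleigh} and \eqref{eq-spectral} give
$$\sum_{i\geq2}\|He_i\|^2\leq\|H\|^2-\|df\|^2\leq\varepsilon .$$
The function $w=(\lambda u^2+f^2)^{1/2}$ satisfies $w\nabla w=f(\lambda ue_1+He_1)$. Since $\Delta u=-\tr H$, we get
$$|dw|\leq|\lambda u-\Delta u|+|He_1-(\tr H)e_1|$$
almost everywhere. The last vector has the components $-\sum_{i\geq2}H_{ii}$ and $H_{i1}$ for $i\geq2$. So its squared length is at most $2n\sum_{i\geq2}|He_i|^2$. Using \eqref{eq-rayleigh} again, we find
$$\lambda\leq\lambda\|w\|^2\leq\|dw\|^2\leq(1+\sqrt{2n})^2\varepsilon .$$
As $\varepsilon$ was arbitrary, $\lambda=0$.

It follows that $\|f\|=1$ and $\|df\|^2\leq\|H\|^2\leq\varepsilon$. By \eqref{eq-tight}, at least half of the mass of $f^2$ lies over the compact set $K=\{\psi\leq4C_1\}\subseteq U$. Call a domain $V\Subset\tU$ \textit{large} if it is connected, has smooth boundary, and $K\subseteq p(V)$. The translates of a large $V$ cover $p^{-1}(K)$, and they overlap with bounded multiplicity $C_V$. Therefore
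\begin{equation}\label{eq-sums}
\sum_{\gamma\in\Gamma}\int_{\gamma V}|du|^2\geq\frac12,\qquad\sum_{\gamma\in\Gamma}\int_{\gamma V}|\nabla du|^2\leq C_V\,\varepsilon .
\end{equation}

\medskip
\noindent\textit{Step 2: $\Gamma$ is amenable.}
Fix a large $V$, and define $\xi\in\ell^2(\Gamma)$ by $\xi(\gamma)=\|f\|_{L^2(\gamma V)}$. Then $\sum_\gamma\xi(\gamma)^2\geq1/2$. For $s\in\Gamma$, choose a large $V'\supseteq V\cup sV$, and let $f_\gamma$ be the mean of $f$ on $\gamma V'$. As $V$ and $sV$ have the same volume, the Poincar\'e inequality on $V'$ gives
$$|\xi(\gamma s)-\xi(\gamma)|\leq2\|f-f_\gamma\|_{L^2(\gamma V')}\leq C\|df\|_{L^2(\gamma V')},$$
with $C$ independent of $\gamma$ and $\varepsilon$. By \eqref{eq-sums}, we get $\sum_\gamma|\xi(\gamma s)-\xi(\gamma)|^2\to0$ as $\varepsilon\to0$. So the regular representation has almost invariant vectors, that is, $\Gamma$ is amenable.

\medskip
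\noindent\textit{Step 3: $\tU$ carries a nonzero parallel one-form.}
Suppose that a large $V$ carries no such form. By Rellich's theorem, there is then a constant $C$ with $\int_V|\alpha|^2\leq C\int_V|\nabla\alpha|^2$ for all smooth one-forms $\alpha$ on $\overline V$. Applied to the forms $\gamma^*du$, this contradicts \eqref{eq-sums} for small $\varepsilon$. Now exhaust $\tU$ by large domains. Their spaces of parallel one-forms form a decreasing sequence of nonzero subspaces of one cotangent space, so they have nonzero intersection.

\medskip
\noindent\textit{Step 4: Conclusion.}
Let $\mathcal H$ be the space of holomorphic functions on $\tU$ with parallel differential. It is $\Gamma$-invariant and has dimension at most $n+1$. The $(1,0)$-part of the real form from Step~3 is nonzero and parallel, hence closed. Its primitive is a nonconstant function $F\in\mathcal H$.

If the orbit of $F$ were finite, its elementary symmetric functions would descend to holomorphic functions on $X_{\rm reg}$. These are constant, as $X$ is normal and projective, so $F$ would be constant. Hence the image of $\Gamma$ in ${\rm GL}(\mathcal H)$ is infinite. This image is finitely generated and amenable, so it contains no nonabelian free group. By the Tits alternative~\cite{Tit72}, it has a solvable subgroup of finite index. The last term of finite index in the derived series of this subgroup is finitely generated with infinite abelianization, so it surjects onto $\Z$. The same then holds for its preimage in $\Gamma$.
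\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cy}]
Let $T'\to T$ be the index one cover of $K_T+R$ \cite[Proposition~12]{CGG24}. The variety $T'$ is canonical with $K_{T'}\sim0$. In codimension one, the cover ramifies exactly over $R$, to order $m$ over a component with coefficient $1-1/m$. So $\pi_1(T'_{\rm reg})$ is a finite index subgroup of $\pireg(T,R)$.

By Kawamata's splitting of the Albanese map, in the form of~\cite[Corollary~3.6]{GKP16}, there is a finite quasi-\'etale cover $A\times X\to T'$ with the following properties: $A$ is an abelian variety, $X$ is canonical with $K_X\sim0$, and $h^1(X',\mathcal O_{X'})=0$ for every finite quasi-\'etale cover $X'\to X$. Thus $\Z^{2\dim A}\times\pi_1(X_{\rm reg})$ has finite index in $\pireg(T,R)$, and it remains to show that $\pi_1(X_{\rm reg})$ is finite.

Otherwise, Theorem~\ref{thm-betti} gives a finite quasi-\'etale cover $X'\to X$ with $b_1(X'_{\rm reg})>0$. Let $Y'\to X'$ be a resolution that is an isomorphism over $X'_{\rm reg}$. The meridians of its exceptional divisors are torsion in $\pi_1(X'_{\rm reg})$ by Theorem~\ref{thm-braun}(1). Since canonical singularities are rational, we get
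$$b_1(X'_{\rm reg})=b_1(Y')=2h^1(Y',\mathcal O_{Y'})=2h^1(X',\mathcal O_{X'})=0,$$
a contradiction.
\end{proof}

\begin{thebibliography}{BBEGZ19}

\bibitem[BBEGZ19]{BBEGZ19}
R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj, and A.~Zeriahi.
K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties.
{\em J. Reine Angew. Math.} 751 (2019).

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan.
Existence of minimal models for varieties of log general type.
{\em J. Amer. Math. Soc.} 23 (2010).

\bibitem[Bra21]{Bra21}
L.~Braun.
The local fundamental group of a Kawamata log terminal singularity is finite.
{\em Invent. Math.} 226 (2021).

\bibitem[BF24]{BF24}
L.~Braun and F.~Figueroa.
Fundamental groups, coregularity, and low dimensional klt Calabi-Yau pairs.
arXiv:2401.01315.

\bibitem[BF26]{BF26}
L.~Braun and F.~Figueroa.
Fundamental groups and coregularity: klt pairs with trivial and nef log-anticanonical class.
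arXiv:2610.21358.

\bibitem[Bro81]{Bro81}
R.~Brooks.
The fundamental group and the spectrum of the Laplacian.
{\em Comment. Math. Helv.} 56 (1981).

\bibitem[CGG24]{CGG24}
B.~Claudon, P.~Graf, and H.~Guenancia.
Equality in the Miyaoka-Yau inequality and uniformization of non-positively curved klt pairs.
{\em C. R. Math. Acad. Sci. Paris} 362 (2024).

\bibitem[Dem82]{Dem82}
J.-P. Demailly.
Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete.
{\em Ann. Sci. \'Ecole Norm. Sup.} 15 (1982).

\bibitem[DP10]{DP10}
J.-P. Demailly and N.~Pali.
Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds.
{\em Internat. J. Math.} 21 (2010).

\bibitem[EGZ09]{EGZ09}
P.~Eyssidieux, V.~Guedj, and A.~Zeriahi.
Singular K\"ahler-Einstein metrics.
{\em J. Amer. Math. Soc.} 22 (2009).

\bibitem[Fil20]{Fil20}
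S.~Filipazzi.
On a generalized canonical bundle formula and generalized adjunction.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} 21 (2020).

\bibitem[FS23]{FS23}
S.~Filipazzi and R.~Svaldi.
On the connectedness principle and dual complexes for generalized pairs.
{\em Forum Math. Sigma} 11 (2023).

\bibitem[FGSW26]{FGSW26}
X.~Fu, B.~Guo, J.~Song, and J.~Wang.
Fundamental groups of Calabi-Yau spaces.
arXiv:2610.09269.

\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus, and T.~Peternell.
Singular spaces with trivial canonical class.
In {\em Minimal models and extremal rays}, Adv. Stud. Pure Math. 70 (2016).

\bibitem[GZ17]{GZ17}
V.~Guedj and A.~Zeriahi.
{\em Degenerate complex Monge-Amp\`ere equations}.
EMS Tracts in Mathematics 26 (2017).

\bibitem[GSS26]{GSS26}
B.~Guo, J.~Song, and J.~Sturm.
Ricci entropy, RCD structures and K\"ahler spaces.
arXiv:2609.28986.

\bibitem[Kle10]{Kle10}
B.~Kleiner.
A new proof of Gromov's theorem on groups of polynomial growth.
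{\em J. Amer. Math. Soc.} 23 (2010).

\bibitem[Mor24]{Mor24}
J.~Moraga.
Coregularity of Fano varieties.
{\em Geom. Dedicata} 218 (2024).

\bibitem[Nak04]{Nak04}
N.~Nakayama.
{\em Zariski-decomposition and abundance}.
MSJ Memoirs 14 (2004).

\bibitem[Sho00]{Sho00}
V.~V. Shokurov.
Complements on surfaces.
{\em J. Math. Sci. (New York)} 102 (2000).

\bibitem[TX17]{TX17}
Z.~Tian and C.~Xu.
Finiteness of fundamental groups.
{\em Compos. Math.} 153 (2017).

\bibitem[Tit72]{Tit72}
J.~Tits.
Free subgroups in linear groups.
{\em J. Algebra} 20 (1972).

\bibitem[Tsu88]{Tsu88}
H.~Tsuji.
Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type.
{\em Math. Ann.} 281 (1988).

\bibitem[Ver76]{Ver76}
J.-L. Verdier.
Stratifications de Whitney et th\'eor\`eme de Bertini-Sard.
{\em Invent. Math.} 36 (1976).

\end{thebibliography}

\end{document}
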